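\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=false]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cO{{\mathcal O}}
\def\rH{{\mathrm H}}
\def\rD{{\mathrm D}^{\mathrm b}}
\def\sg{{\mathsf g}}
\def\Am{\mathrm{Am}}
\def\bCH{\mathbf{CH}}
\def\GL{\mathsf{GL}}
\def\PGL{\mathsf{PGL}}
\def\SL{\mathsf{SL}}
\def\Hom{\mathrm{Hom}}
\def\IJ{\mathrm{IJ}}
\def\JJ{\mathrm{J}}
\def\Pic{\mathrm{Pic}}
\def\cyl{\mathrm{cyl}}

\title{Intermediate Jacobians and fixed loci}
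\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the equivariant intermediate Jacobian torsor obstruction by
linking the intermediate Jacobian to the fixed loci of the action. As
applications, we lift the obstruction to derived categories, and solve the
linearization problem for all finite groups acting on quadric surface
fibrations over $\bP^1$ with discriminant curve of genus at least two.
\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Throughout, $G$ is a finite group acting regularly and generically freely on a
smooth projective rational threefold $X$ over $\bC$. The action is
{\em projectively linearizable} if it is equivariantly birational to a regular
action on $\bP^3$, and {\em linearizable} if that action can be chosen to come
from a four-dimensional representation of $G$. Recognizing such actions is a
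basic case of the conjugacy problem in the Cremona group.

The method of Clemens and Griffiths \cite{CG} has been adapted to this problem
in two ways:
\begin{itemize}
\item Ciurca, Tanimoto, and Tschinkel \cite[Theorem 1.1]{CTT} proved that for a
projectively linearizable action there is a $G$-curve $C$ such that every
invariant component of the Chow group scheme $\bCH^2_X$ is equivariantly
isomorphic to a component of $\Pic(C)$. This is an analog of the arithmetic
obstruction of \cite{HT-cycle} and \cite{BW}. It was found independently by
Scavia \cite{Scavia}, and extended to algebraically closed fields of
characteristic zero in \cite{Abe}.
\item Cavenaghi, Katzarkov, and Kontsevich \cite{CKK}, using atoms, and Kresch,
Tanimoto, and Tschinkel \cite{KTT}, using curve-localized Burnside groups,
obtained invariants that count fixed curves against factors of the intermediate
Jacobian $\IJ(X)$.
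\end{itemize}
The first obstruction makes no reference to fixed loci. The second compares them
with $\IJ(X)$ only up to abstract isomorphism. Here we use that the two are
linked topologically, and show that for a projectively linearizable action the
link is induced by equivariant morphisms.

\subsection*{Main results and constructions}
For $1\ne h\in G$, let $\rH^*_h$ denote $\langle h\rangle$-equivariant cohomology
with integer coefficients. Restriction to loops in the fixed locus $X^h$ defines
a {\em linking pairing}
$$
\langle\ ,\ \rangle_h:\ \rH^3_h(X)\times \rH_1(X^h,\bZ)\to \bQ/\bZ,
$$
see Section~\ref{sect:link}. In Section~\ref{sect:obstr} we prove:

\begin{theorem}
\label{thm:main}
Assume that the $G$-action on $X$ is projectively linearizable. Then there is a
smooth projective $G$-curve $C=\bigsqcup C_i$, with components of positive genus,
such that:
\begin{enumerate}
\item There is an equivariant homomorphism $\rho:\bCH^2_X\to \Pic(C)$ that
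restricts to an isomorphism $\IJ(X)\cong\Pic^0(C)$ of principally polarized
abelian varieties. It identifies $\rH^3(X,\bZ)$ with $\rH^1(C,\bZ)$.

\item The pointwise stabilizer of $C_i$ is cyclic, and central in the stabilizer
of $C_i$.

\item For $h\neq1$, the map $\rH^3_h(X)\to\rH^3(X,\bZ)$ is injective, with image
$\rH^1(C/\langle h\rangle,\bZ)$. For every component $F$ of $X^h$ there are a set
$I(h,F)$ of indices $i$ with $C_i\subseteq C^h$, elements $w_i\in\bQ/\bZ$ killed
by the order of $h$, and surjective morphisms $f_i:F\to C_i$, such that
$$
\langle x,\gamma\rangle_h=\sum_{i\in I(h,F)} w_i\int_\gamma f_i^*x,
\qquad x\in \rH^3_h(X),\quad \gamma\in \rH_1(F,\bZ).
$$
These data are equivariant: the data of $(ghg^{-1},gF)$ are the components $gC_i$,
the same $w_i$, and the morphisms $gf_ig^{-1}$.

\item For $h\neq 1$, every component $F$ of $X^h$ of positive dimension is
birational to $\Gamma_F\times\bP^{\dim F-1}$ for a smooth projective curve
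$\Gamma_F$, and
$$
\sum_F\dim(F)\,[\Gamma_F]=\sum_{C_i\subseteq C^h}[C_i]
$$
in the free abelian group on isomorphism classes of connected curves, modulo
$[\bP^1]$.
\end{enumerate}
\end{theorem}

Part (1) is a form of \cite[Theorem 1.1]{CTT}, since $\rho$ maps each component
isomorphically onto a component. In genus at least two, (4) is the obstruction
of \cite[Theorem 3.6]{CKK} and \cite[Proposition 5.2]{KTT} for cyclic groups; we
use torsors to include genus one, cf.\ \cite[Example 4.2]{KTT}. The main new
constraint is (3). It shows, for instance, that the involution
$(x,y)\mapsto(-x,-y)$ of the rational threefold
$$
x^2-ty^2=z^2-t^5-1
$$
is not linearizable, although the torsor obstruction of \cite{CTT} and all the
invariants of \cite{KTT} vanish (Example~\ref{exam:inv}). In
Example~\ref{exam:klein}, an action of $(\bZ/2)^2$, they also vanish, and every
proper subgroup is linearizable.

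Our first application passes from torsors to categories. A fully faithful functor
$\rD(C_0)\to\rD(X)$ from the derived category of a curve embeds $\JJ(C_0)$ into
$\IJ(X)$ \cite{BB}. In Section~\ref{sect:cat} we prove the following, as
suggested by the categorical approach to rationality in \cite{Kuz} and \cite{BBT}:

\begin{theorem}
\label{thm:cat}
Assume that the $G$-action on $X$ is projectively linearizable. Let $C_0$ be a
smooth projective connected curve of genus $\ge2$, and
$\Phi:\rD(C_0)\to\rD(X)$ a fully faithful functor with Fourier--Mukai kernel $\cK$
and $G$-invariant image. Suppose that
\begin{equation}
\label{eqn:hyp}
\Hom(\JJ(C_0),\IJ(X)/\JJ(C_0))=0,
\end{equation}
e.g., that $C_0$ has genus $h^{1,2}(X)$. Then $G$ acts on $C_0$, and the twist of
$\cK$ by some line bundle on $C_0$ admits a $G$-linearization. Thus the
categorical action on the image of $\Phi$ comes from an action on $C_0$.
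\end{theorem}

We do not know whether \eqref{eqn:hyp} can be removed.

The second application is a converse. In \cite[Theorems 5.4 and 6.4]{CTT},
linearizability is characterized for {\em cyclic} groups acting on double covers
of $\bP^1\times\bP^2$ branched in bidegree $(2,2)$, and on smooth quadric surface
bundles over $\bP^1$. In Section~\ref{sect:quad} we treat all finite groups, and
allow arbitrary degenerate fibers:

\begin{theorem}
\label{thm:quad}
Let $\pi:X\to\bP^1$ be an equivariant morphism whose generic fiber is a smooth
quadric surface, with irreducible discriminant double cover of genus $\ge2$. Let
$G_0$ be the kernel of the action on $\bP^1$, and $Z$ its centralizer in $G$.
\begin{itemize}
\item[(a)] The action is linearizable if and only if $\pi$ has a $G$-invariant
section and the $G$-action on $\bP^1$ comes from a two-dimensional representation
of $G$.
\item[(b)] It is projectively linearizable if and only if $\pi$ has a
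$G$-invariant section, and either $G_0$ is cyclic and central in $G$, or the
$Z$-action on $\bP^1$ comes from a two-dimensional representation of $Z$.
\end{itemize}
\end{theorem}

The proof shows that, for these threefolds, linearizability is equivalent to the
conclusion of Theorem~\ref{thm:main} together with the vanishing of the Amitsur
group. The bound on the genus is sharp (Remark~\ref{rem:sharp}). We do not claim
such a converse for arbitrary threefolds.

\section{Equivariant cohomology and fixed loci}
\label{sect:link}

\subsection*{Polarizations}
We refer to \cite[Section 2]{CTT} for $\bCH^2_X$ and its $G$-action. We use two
classical facts.
\begin{itemize}
\item A principally polarized abelian variety is the product of its
indecomposable factors, which are uniquely determined abelian subvarieties. The
image of an embedding of principally polarized abelian varieties is a product of
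some of them. Jacobians of connected curves are indecomposable. See
\cite[Section 3]{CG}.
\item (Torelli) A polarized isomorphism between Jacobians of curves of genus
$\ge2$ is $\pm$ the map induced by an isomorphism of curves
\cite[Theorem 12.1]{Milne}. If the former is equivariant, so is the latter, since
automorphisms of such a curve act faithfully on its Jacobian.
\end{itemize}

\subsection*{The linking pairing}
Let $h$ have order $n>1$. We identify
$\rH^2_h(\mathrm{pt})=\Hom(\langle h\rangle,\bC^\times)$ with $\frac1n\bZ/\bZ$: a
character has {\em weight} $w$ if its value on $h$ is $e^{2\pi i w}$. For a
manifold $Y$ with an action of $\langle h\rangle$, a class $x\in\rH^3_h(Y)$, and a
loop $\gamma:S^1\to Y^h$, put
$$
\langle x,\gamma\rangle_h:=\gamma^*x\in\rH^3_h(S^1)
=\rH^1(S^1,\bZ)\otimes\rH^2_h(\mathrm{pt})=\tfrac1n\bZ/\bZ .
$$
This is the slant product of $x|_{Y^h}$ with $[\gamma]$. It therefore defines a
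bilinear pairing with $\rH_1(Y^h,\bZ)$, compatible with equivariant maps.

Restriction to fixed loci is the basic operation of Smith theory. For rational
surfaces, a relation of this kind between fixed curves and
$\rH^1(\langle h\rangle,\Pic)$ appears in \cite{BP}; see \cite{Shinder} for its
interpretation in equivariant cohomology.

\begin{lemma}
\label{lemm:divisor}
Let $Y$ be smooth and projective, $j:E\hookrightarrow Y$ a smooth invariant
divisor, and $y\in\rH^1_h(E)$. Let $D$ be a component of $Y^h$, $w$ the weight of
$\cO(E)$ along $D$, and $\gamma\in\rH_1(D,\bZ)$. If $w=0$, then
$\langle j_*y,\gamma\rangle_h=0$. Otherwise $D\subseteq E$ and
$\langle j_*y,\gamma\rangle_h=w\int_\gamma y$.
\end{lemma}

\begin{proof}
Suppose $D\not\subseteq E$. The canonical section of $\cO(E)$ is invariant and
nonzero on $D$, so $w=0$. Moreover, $\gamma$ can be moved into $D\setminus E$,
where $j_*y$ vanishes. If $D\subseteq E$, use $j^*j_*y=c_1(\cO(E))\cdot y$, and
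note that the equivariant class $c_1(\cO(E))$ restricts to $w$ on every loop in
$D$.
\end{proof}

\begin{lemma}
\label{lemm:line}
Let $h$ be an involution, acting on $S^1\times\bP^1$ by $(s,z)\mapsto(s,-z)$. For
$x\in\rH^3_h(S^1\times\bP^1)$ we have
$$
\langle x,S^1\times0\rangle_h-\langle x,S^1\times\infty\rangle_h
=\tfrac12\int_{S^1\times\bP^1}x .
$$
\end{lemma}

\begin{proof}
We have $\rH^3_h(S^1\times\bP^1)=\rH^1(S^1,\bZ)\otimes\rH^2_h(\bP^1)$. The group
$\rH^2_h(\bP^1)$ is generated by $\rH^2_h(\mathrm{pt})$ and the class of the point
$0$. The formula holds for both.
\end{proof}

\subsection*{Valuations}
The following construction is due to Ito and Reid \cite{IR}.

\begin{lemma}
\label{lemm:val}
To each $h\ne1$ and each component $F$ of $X^h$ one can attach a divisorial
valuation $v_{h,F}$ of $\bC(X)$ with center $F$, such that
$g\,v_{h,F}=v_{ghg^{-1},gF}$ for all $g\in G$. Its residue field is purely
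transcendental over $\bC(F)$, and $h$ acts trivially on it.
\end{lemma}

\begin{proof}
Let $h$ have order $n$ and put $\zeta=e^{2\pi i/n}$. Choose regular parameters
$x_1,\dots,x_c$ of $\cO_{X,F}$ with $h^*x_j=\zeta^{a_j}x_j$ and $0<a_j<n$. Let $v$
be the monomial valuation with $v(x_j)=a_j$. Its graded ring is
$\bC(F)[x_1,\dots,x_c]$, and $h$ acts by $\zeta^m$ in degree $m$. This gives the
assertions about the residue field, and shows that $v$ is divisorial.

It also shows that an eigenfunction in $\cO_{X,F}$ with eigenvalue $\zeta^a$,
$0<a<n$, has valuation at least $a$. Hence $v\ge v'$ on $\cO_{X,F}$ if $v'$ comes
from another choice of parameters, and $v=v'$ by symmetry. The construction is
thus canonical.
\end{proof}

\section{Fixed loci and obstructions}
\label{sect:obstr}

In this section we prove Theorem~\ref{thm:main}.

\subsection*{The curve}
The valuations $v_{h,F}$ form a finite $G$-stable set. Choose a normal projective
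$G$-model over $X$ on which all their centers are divisors. Resolving the
equivariant birational map from $\bP^3$ to this model \cite{RY}, we obtain
$$
X\stackrel{p}{\longleftarrow}W=W_m\to\dots\to W_1\to W_0=\bP^3 .
$$
Here $p$ is an equivariant birational morphism, and $W_j\to W_{j-1}$ is the blowup
of a smooth invariant center $B_j$, of pure dimension $0$ or $1$, with
exceptional divisor $E_j$. The center of $v_{h,F}$ on $W$ is a divisor $D_{h,F}$.
It is fixed pointwise by $h$, so it is a component of $W^h$.

Let $B$ be the disjoint union of the one-dimensional centers. The blowup formula
gives an equivariant homomorphism $\bCH^2_W\to\Pic(B)$, which is a polarized
isomorphism on identity components. It identifies $y\in\rH^1(B_j,\bZ)$ with the
class on $W$ obtained by pulling back to $E_j$, pushing forward to $W_j$, and
pulling back to $W$.

The embedding $p^*:\IJ(X)\to\IJ(W)$ respects polarizations. Its image is
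therefore $\Pic^0(C)$, for a unique union $C$ of components of $B$ of positive
genus, and $C$ is $G$-invariant. The composite
$$
\rho:\bCH^2_X\to\bCH^2_W\to\Pic(B)\to\Pic(C)
$$
satisfies (1). So far, this is the argument of \cite{BW}, \cite{CTT}, and
\cite{Scavia}.

\subsection*{Stabilizers}
For an irreducible curve $\Gamma\subset W_j$, let $G_\Gamma$ be its stabilizer and
$H_\Gamma$ its pointwise stabilizer. To prove (2), we show by induction on $j$
that if $\Gamma$ is irrational, then $H_\Gamma$ is cyclic and central in
$G_\Gamma$. We may assume $H_\Gamma\neq1$.

The claim holds if $H_\Gamma$ fixes pointwise a surface containing $\Gamma$.
Indeed, this surface is the unique component of the fixed locus through $\Gamma$,
so it is $G_\Gamma$-stable. Then $H_\Gamma$ acts on its normal bundle by a
faithful $G_\Gamma$-invariant character. This settles $j=0$, since fixed loci in
$\bP^3$ are unions of linear spaces.

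Let $j>0$, and let $\Gamma'$ be the image of $\Gamma$ in $W_{j-1}$. If $\Gamma'$ is
an irrational curve, we conclude from $H_\Gamma\subseteq H_{\Gamma'}$ and
$G_\Gamma\subseteq G_{\Gamma'}$. Otherwise $\Gamma'$ is a component of $B_j$, and
its preimage $E$ is $\bP^2$ or a $\bP^1$-bundle over $\bP^1$. The group $H_\Gamma$
acts trivially on $\Gamma'$, so its fixed locus in $E$ is a union of projective
subbundles. Proper subbundles are points or rational curves. Hence $H_\Gamma$
fixes $E$ pointwise, and the claim follows.

\subsection*{Linking}
We prove (3). The action of $\langle h\rangle$ on $\bP^3$ is linear, so
$\rH^3_h(\bP^3)=0$. The blowup formula in equivariant cohomology gives
$$
\rH^3_h(W)=\rH^1_h(B)=\rH^1(B/\langle h\rangle,\bZ)\ \subseteq\
\rH^1(B,\bZ)=\rH^3(W,\bZ).
$$
We have $p_*p^*=1$ in both ordinary and equivariant cohomology. Hence
$\rH^3_h(X)$ injects into $\rH^3(X,\bZ)$, and a class $x$ lies in the image if and
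only if $p^*x\in\rH^3_h(W)$. This is the first assertion.

Fix $F$ and put $D=D_{h,F}$. The general fiber of $D\to F$ is irreducible and
rational. Thus $\rH_1(D,\bZ)\to\rH_1(F,\bZ)$ is onto, and every morphism from $D$
to a curve of positive genus factors through a morphism from $F$.

For each curve $B_j$, let $w^{(j)}$ be the weight of the pullback of $\cO(E_j)$
along $D$. Apply Lemma~\ref{lemm:divisor} to the component of $W_j^h$ containing
the image of $D$. If $w^{(j)}\ne0$, then $D$ maps into $E_j$, which gives a
morphism $f^{(j)}:D\to B_j$. Moreover,
$$
\langle x,p_*\gamma\rangle_h=\langle p^*x,\gamma\rangle_h
=\sum_{w^{(j)}\neq0}w^{(j)}\int_\gamma (f^{(j)})^*x
$$
for $\gamma\in\rH_1(D,\bZ)$ and $x\in\rH^3_h(X)\subseteq\rH^1(B,\bZ)$. A term can
be nonzero only if $f^{(j)}$ maps $D$ onto a component $C_i$ of $C$. In that case
$h$ fixes $C_i$ pointwise, and $f^{(j)}$ factors through $f_i:F\to C_i$. Let
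$I(h,F)$ be the set of these $i$, and put $w_i=w^{(j)}$. This gives the formula.
The data are equivariant because the tower is, and $gD_{h,F}=D_{ghg^{-1},gF}$.

\subsection*{Counting}
For (4) we follow \cite{CKK} and \cite{KTT}, taking torsors into account. Let $Y$
be a smooth projective threefold that is $\langle h\rangle$-birational to $X$. Let
$A$ be an $h$-stable indecomposable factor of $\IJ(Y)$, and $A^\perp$ the product
of the other factors. Call $A$ {\em inert} if $h$ acts trivially on every
$h$-invariant component of $\bCH^2_Y/A^\perp$.

An equivariant homomorphism of group schemes that is an isomorphism on identity
components maps invariant components isomorphically onto invariant components.
Applying this to pullback and pushforward, we see that inertness of $A$ is
unchanged under pullback by a birational morphism. In the same way, the factor
$\JJ(\Gamma)$ created by blowing up a curve $\Gamma$ is inert if and only if $h$
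acts trivially on $\Pic(\Gamma)$, that is, on $\Gamma$. In particular, the inert
factors of $\IJ(X)$ are the $\JJ(C_i)$ with $C_i\subseteq C^h$.

By equivariant weak factorization \cite[Theorem 1.3.3]{AT}, $Y$ is obtained from
$\bP^3$ by blowups and blowdowns with smooth invariant centers. Hence all surfaces
in $Y^h$ are ruled. Consider the formal sum of nonzero principally polarized
abelian varieties
$$
\sum_{F\subseteq Y^h}\dim(F)\,[\JJ(\Gamma_F)]-\sum_{A\text{ inert}}[A].
$$
In a blowup, only the pointwise fixed components $\Gamma$ of the center that have
positive genus affect either sum. Each adds $[\JJ(\Gamma)]$ to the second sum. It
also adds $[\JJ(\Gamma)]$ to the first. Indeed, if $\Gamma$ lies on a fixed
surface, one new fixed copy of $\Gamma$ appears; otherwise $\Gamma$ is replaced by
two copies of itself or by a ruled surface over it. The difference is thus
independent of $Y$, and it vanishes for $\bP^3$. By Torelli, this gives (4).
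\qed

\section{Derived categories}
\label{sect:cat}

We prove Theorem~\ref{thm:cat}. For a morphism $u$ of principally polarized
integral Hodge structures of weight one, let $u^\dagger$ be its adjoint.

\begin{lemma}
\label{lemm:unit}
Let $\Gamma,\Gamma'$ be connected curves of positive genus, and let
$u_k:\rH^1(\Gamma,\bZ)\to\rH^1(\Gamma',\bZ)$ be finitely many morphisms of Hodge
structures with $\sum u_k^\dagger u_k=1$. Then exactly one $u_k$ is nonzero, and it
is a polarized isomorphism. Two polarized isomorphisms $u,u'$ that are congruent
modulo $2$ agree up to sign.
\end{lemma}

\begin{proof}
The $u_k$ define a polarized embedding of $\JJ(\Gamma)$ into a power of
$\JJ(\Gamma')$. Its image must be one of the factors. For the last assertion, apply
this to $(u+u')/2$ and $(u-u')/2$.
\end{proof}

\subsection*{The action on the curve}
Since $\Phi$ is fully faithful, we have
\begin{equation}
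\label{eqn:ff}
\cE:=Rp_{12*}(p_{13}^*\cK^\vee\otimes p_{23}^*\cK)\cong
\Delta_*\omega_{C_0}^{-1}[-1],
\end{equation}
where the $p_{ij}$ are the projections from $C_0\times C_0\times X$. The objects
$\cK_c=\Phi(\cO_c)$ have the self-extensions of points of $C_0$. By base change,
$\Hom(\cK,\cK\otimes M)=\rH^0(C_0,M)$ for line bundles $M$ on $C_0$, and similarly
over the generic point of $C_0$.

Autoequivalences of $\rD(C_0)$ are generated by shifts, automorphisms, and line
bundles \cite{BO}, and kernels of fully faithful functors are unique
\cite{Orlov}. Since $G$ is finite, no shifts occur in its action. We obtain a
$G$-action on $C_0$ and line bundles $M_g$ on $C_0$ such that
$$
g^*\cK\cong\cK\otimes M_g
$$
for the diagonal action on $C_0\times X$.

The odd K\"unneth component of $c_2(\cK)$ is an equivariant morphism of Hodge
structures $\rH^1(C_0,\bZ)\to\rH^3(X,\bZ)$. By \eqref{eqn:ff} and Riemann--Roch, it
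respects polarizations. By Torelli, we may identify the $G$-curve $C_0$ with an
invariant component of the curve $C$ of Theorem~\ref{thm:main}, so that this
morphism is $\pm$ the inclusion. By (2), the kernel $H$ of the action on $C_0$ is
cyclic and central.

Let $\rho_0:\bCH^2_X\to\Pic(C_0)$ be the corresponding component of $\rho$. For
$M=\cO(\sum n_cc)$ of degree zero, the Whitney formula gives
$$
c_2(\Phi(M))-c_2(\Phi(\cO))=\sum n_c\,c_2(\cK_c),
$$
since $c_1(\cK_c)$ is constant. This class maps to $M^{\pm1}$ under $\rho_0$. For
$h\in H$, the bundle $M_h$ is torsion and $h^*\Phi(\cO)\cong\Phi(M_h)$. As $\rho_0$
is $H$-invariant, $M_h$ is trivial.

Since $H$ is cyclic and $\mathrm{Aut}(\cK)=\bC^\times$, we can choose an
$H$-linearization of $\cK$; see \cite{Ploog} for linearized complexes. For
$g\in G$ there is then a unique character $\varepsilon_g$ of $H$ such that
$$
g^*\cK\cong\cK\otimes M_g\otimes\varepsilon_g
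$$
as $H$-linearized objects, where $H$ acts trivially on $M_g$.

\subsection*{Restriction to fixed curves}

\begin{proposition}
\label{prop:eps}
All the characters $\varepsilon_g$ are trivial.
\end{proposition}

\begin{proof}
{\em Step 1.} Let $1\ne h\in H$. By (4) and \eqref{eqn:hyp}, exactly one component
$F_h$ of $X^h$ is a curve isomorphic to $C_0$, and it is $G$-invariant. For every
other component $F'$, algebraic classes on $C_0\times F'$ have no odd K\"unneth
components, again by (4) and \eqref{eqn:hyp}.

Decompose $\cK|_{C_0\times F_h}=\bigoplus\cK_\xi$ according to the eigenvalues
$\xi$ of $h$. Let $u_\xi:\rH^1(C_0,\bZ)\to\rH^1(F_h,\bZ)$ be induced by
$c_1(\cK_\xi)$, and put $\phi_h=\sum\xi u_\xi$. Then $\sum u_\xi=0$, since
$\rH^1(X,\bZ)=0$. Conjugation by $g\in G$ multiplies $\phi_h$ by
$\varepsilon_g(h)^{\pm1}$.

The element $h$ acts on $\cE$ by a scalar. This scalar is $1$, because $h$ fixes
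the identity of $\cK_c$. Apply the Lefschetz--Riemann--Roch formula
\cite{Donovan} to \eqref{eqn:ff}:
$$
\mathrm{ch}(\cE)=\sum_{F\subseteq X^h}\int_F
\frac{p_{13}^*\mathrm{ch}_h(\cK^\vee)\ p_{23}^*\mathrm{ch}_h(\cK)\ \mathrm{td}(F)}
{\mathrm{ch}_h(\lambda_{-1}N_F^\vee)},
$$
where $\mathrm{ch}_h$ is the Chern character weighted by the eigenvalues of $h$.
Only $F_h$ contributes to the component in $\rH^1(C_0)\otimes\rH^1(C_0)$, and we
get
$$
\Big(\sum\bar\xi\, u_\xi^\dagger\Big)\phi_h=\pm(1-a)(1-b),
$$
where $a,b\ne1$ are the eigenvalues of $h$ on the conormal bundle of $F_h$. The
left side is positive semidefinite for the Hodge metric. Thus $(1-a)(1-b)$ is
real, which forces $ab=1$, and the right side equals $|1-a|^2$.

In particular, $\phi_h$ is invertible. It is $H$-equivariant, so $H$ acts
trivially on $\rH^1(F_h,\bC)$, and hence on $F_h$.

\smallskip
{\em Step 2.} Let $\langle h\rangle$ be a Sylow subgroup of $H$, of order
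$q=\ell^m>1$. It suffices to show that $\varepsilon_g(h)=1$. Put
$F=F_{h^{q/\ell}}$. It is fixed pointwise by $H$, so it is a component of $X^{h^k}$
whenever $h^k\neq1$. Thus $F_{h^k}=F$. We choose the generator $h$ so that
$a=\zeta:=e^{2\pi i/q}$, and write
$$
\sum_{j=0}^{q-1}u_{\zeta^j}\,t^j=(1-t)\psi(t).
$$
The coefficients of $\psi$ are integral morphisms of Hodge structures, and
$\psi(1)=-\sum j\,u_{\zeta^j}$. Step 1, applied to all $h^k\ne1$, gives
\begin{equation}
\label{eqn:unitary}
\psi(t^{-1})^\dagger\psi(t)\equiv1 \pmod{\nu(t)},\qquad \nu(t)=1+t+\dots+t^{q-1}.
\end{equation}

Next we compute the linking pairing. Slant products of the equivariant class
$c_2(\cK)$ with loops $\delta$ in $C_0$ give equivariant lifts of the classes in
$\rH^1(C_0,\bZ)\subseteq\rH^3(X,\bZ)$. By (3), these lifts are unique. Let $\gamma$
be a loop in $F$, $\eta$ the class of a point of the torus $\delta\times\gamma$, and
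$\beta\in\rH^2_h(\mathrm{pt})$ the class of weight $1/q$. If $\cK_{\zeta^j}$ has
rank $r_j$ and degree $d_j$ on this torus, the total equivariant Chern class of
$\cK$ on it is
$$
\prod_j(1+j\beta)^{r_j}\Big(1+\frac{d_j\,\eta}{1+j\beta}\Big).
$$
As $\sum d_j=0$, the coefficient of $\eta\beta$ is $-\sum jd_j$. Hence, up to an
overall sign,
$$
\langle x,\gamma\rangle_h=\frac1q\int_\gamma\psi(1)x,\qquad x\in\rH^1(C_0,\bZ).
$$
By \eqref{eqn:unitary}, $\psi(1)^\dagger\psi(1)\equiv1\pmod q$, so this pairing is
nonzero. Now (3) provides a $G$-equivariant surjection $f:F\to C_0$, necessarily an
isomorphism, and an integer $w$ such that
$$
\psi(1)\equiv wf^*\pmod q,\qquad w^2\equiv1\pmod q .
$$

{\em Step 3.} We argue as in Higman's theorem on units of finite order in abelian
group rings. If $\ell$ is odd, then $w\equiv\pm1\pmod q$. After adding a multiple of
$\nu$ to $\psi$, we have $\psi(1)=\pm f^*$, and \eqref{eqn:unitary} holds modulo
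$t^q-1$. In this case write $\psi=\sum_{k<q}\psi_kt^k$. If $\ell=2$, then
\eqref{eqn:unitary} holds modulo $t^{q/2}+1$, and we write
$\psi\equiv\sum_{k<q/2}\psi_kt^k$ modulo this polynomial.

In both cases, the constant term gives $\sum\psi_k^\dagger\psi_k=1$. By
Lemma~\ref{lemm:unit}, a single $\psi_k$ is nonzero. For odd $\ell$ it equals
$\psi(1)=\pm f^*$. For $\ell=2$ it is congruent to $f^*$ modulo $2$, so again it
equals $\pm f^*$. Therefore
$$
\phi_h=\pm(1-\zeta)\zeta^kf^* .
$$
This map is nonzero and $G$-equivariant, so $\varepsilon_g(h)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
Consider pairs $(g,\theta)$, where $\theta:g^*\cK\to\cK$ is an isomorphism over the
generic point of $C_0$. They form an extension of $G$ by $\bC(C_0)^\times$. The
$H$-linearization lifts $H$ to a subgroup, which is normal by
Proposition~\ref{prop:eps}. The extension is thus pulled back from $G/H$. It
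splits, since $\rH^2(G/H,\bC(C_0)^\times)=0$ by Tsen's theorem.

Let $(\theta_g)$ be a splitting. Each $\theta_g$ extends to an isomorphism
$g^*\cK\to\cK(D_g)$ for a unique divisor $D_g$ on $C_0$. The $D_g$ form a
$1$-cocycle in the permutation module $\mathrm{Div}(C_0)$, hence a coboundary.
After twisting $\cK$ by a suitable divisor, the $\theta_g$ form a linearization.
\end{proof}

\section{Quadric surface fibrations}
\label{sect:quad}

\subsection*{Geometry}
Let $\pi:X\to\bP^1$ be as in Theorem~\ref{thm:quad}, with generic fiber $Q$ over
$K=\bC(\bP^1)$. Let $C_0\to\bP^1$ be the smooth projective discriminant cover, of
genus $\sg\ge2$, with involution $\iota$ and function field $L$. The lines on $Q$
are parametrized by a conic $R$ over $L$, and $Q$ is the Weil restriction of $R$ to
$K$; see, e.g., \cite[Section 3]{HT12}. By Tsen's theorem, $R\cong\bP^1_L$.

The group $G$ acts semilinearly on $R$. Invariant sections of $\pi$ correspond to
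invariant points of $R(L)$. Let $H\subseteq G_0$ be the kernel of the action on
$C_0$. Then $[G_0:H]\le2$, and $H$ acts faithfully on $R$. Fix a dense invariant
open $U\subset\bP^1$ over which the fibers are smooth quadrics.

\begin{lemma}
\label{lemm:cyl}
For a loop $\gamma$ in $C_0$ lying over $U$, let $\cyl(\gamma)\in\rH_3(X,\bZ)$ be
the class swept out by a continuous family of lines in the rulings given by
$\gamma$. This defines an equivariant polarized embedding $\JJ(C_0)\to\IJ(X)$.
\end{lemma}

\begin{proof}
The class does not depend on the family, since $\bP^1$ is simply connected. Hence
$\cyl$ is equivariant. A point of $R(L)$ gives an algebraic family of lines, so
$\cyl$ is induced by a morphism of Hodge structures on $\rH_1(C_0,\bZ)$. General
lines of the same ruling are disjoint, and lines of opposite rulings meet once.
Thus $\cyl(\gamma)\cdot\cyl(\delta)=\gamma\cdot\iota\delta=-\gamma\cdot\delta$.
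\end{proof}

\subsection*{Invariant sections}

\begin{proposition}
\label{prop:section}
If $X$ satisfies {\rm(1)--(3)} of Theorem~\ref{thm:main}, then $\pi$ has a
$G$-invariant section.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemm:cyl} and Torelli, we may identify the $G$-curve $C_0$ with an
invariant component of $C$, so that $\int_{\cyl(\gamma)}x=\pm\int_\gamma x$ for
$x\in\rH^1(C_0,\bZ)$. By (2), $H$ is cyclic and central.

If $H=1$, then $R$ descends to a conic over $L^G$, which has a point by Tsen's
theorem. If $|H|\ge3$, a generator has two geometric fixed points on $R$, with
distinct multipliers $\zeta^{\pm1}\in\bC$. Each of them is therefore defined over
$L$, and is $G$-invariant because $H$ is central. From now on, $H=\langle h\rangle$
has order two.

\smallskip
{\em Step 1: the fixed curve.} In a suitable coordinate on $R$, $h$ is given by
$u\mapsto\lambda/u$, with $\lambda\in L^\times$. Let $\Sigma\subset C_0$ be the set
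of points where $\lambda$ has odd order; its cardinality is even. Let
$P\subset\bP^1$ be its image. Let $S$ be the set of branch points of
$C_0\to\bP^1$ outside $P$, and $c_t\in C_0$ the point over $t\in S$.

Let $T$ be the union of the components of $X^h$ that dominate $\bP^1$. It is a
smooth curve of degree four over $\bP^1$. After shrinking $U$, its points over
$t\in U$ are the vertices of a quadrilateral, formed by the four $h$-invariant
lines in the fiber. The sides are parametrized by the double cover $u^2=\lambda$
of $C_0$. (This is the bigonal construction, see \cite{Donagi}.) Let $\tau$ be the
involution of $T$ that exchanges opposite vertices.

The local monodromy of the quadrilateral is trivial at $t\notin P\cup S$. At a
branch point of $C_0$ it exchanges the rulings, so $T$ is ramified over each of
these $2\sg+2$ points. At $t\in S$ it has order two, so it is the reflection in a
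diagonal. Consequently:
\begin{itemize}
\item over $t\in S$, the curve $T$ has a unique ramification point $r_t$, and this
is the only fixed point of $\tau$ over $t$;
\item the double cover $T/\tau\to\bP^1$ is unramified outside $P$.
\end{itemize}

{\em Step 2: if $e\in K$ has divisor $a-b$, with $a,b\in P$, then $e$ is a square
on every component of $T$.}

We claim that an $h$-invariant prime divisor over $a\in P$ has even multiplicity
$m$ in the fiber. Let $v$ be its valuation, and suppose that $m$ is odd. Choose
$c\in\Sigma$ over $a$, with ramification index $n\in\{1,2\}$. Then $v$ has a unique
extension $\tilde v$ to $\bC(X)\otimes_KL$ centered at $c$, and its value group is
$\frac1n\bZ$. By uniqueness, $\tilde v$ is $h$-invariant. The coordinate $u$ is a
function on $Q_L$ with $u\cdot h(u)=\lambda$. Hence
$2\tilde v(u)=\mathrm{ord}_c(\lambda)\,m/n$, which is impossible, as the numerator
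is odd.

It follows that $\mathrm{div}_X(e)=D+hD$ for some divisor $D$. Since
$X^h\neq\emptyset$, the Leray spectral sequence identifies
$\rH^1(\langle h\rangle,\Pic(X))$ with the kernel of $\rH^3_h(X)\to\rH^3(X,\bZ)$.
This is zero by (3). So $D=D'-hD'+\mathrm{div}(s)$ for some $D'$ and
$s\in\bC(X)^\times$, and $e=s\cdot h(s)$ after rescaling $s$.

For a component $F$ of $T$, the function $e$ is a unit for $v_{h,F}$, and hence so
is $s$. By Lemma~\ref{lemm:val}, $e$ is a square in the residue field, and
therefore in $\bC(F)$.

\smallskip
{\em Step 3: a component of genus at most $\sg$.} Suppose that $|P|\ge3$. By
Step 2, $T$ is then a $(\bZ/2)^2$-cover of $\bP^1$ with three branch points.
Suppose next that $|P|=2$ and $T/\tau$ is disconnected. Then every component of
$T$ has degree at most two, so by Step 2 it is the double cover branched over $P$.
Both cases are impossible, since $T$ has at least six branch points. Two cases
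remain.
\begin{itemize}
\item[(A)] $|P|\le1$. Then $T/\tau$ is disconnected, and $T$ is the union of two
double covers of $\bP^1$. As $|\Sigma|$ is even, $P$ contains no branch point of
$C_0$, so $|S|=2\sg+2\ge6$. Let $T_0$ be one of the two covers that contains at
least three of the $r_t$. It has at most $2\sg+3$ branch points.

\item[(B)] $|P|=2$, and $T/\tau\cong\bP^1$ is branched over $P$. Then $T_0:=T$ is
connected and contains all $|S|\ge4$ points $r_t$. If $a\in P$ is not a branch
point of $C_0$, the monodromy at $a$ preserves the rulings and exchanges the
diagonals. Its orbits are pairs of adjacent vertices, so $\tau$ has no fixed point
over $a$. Hence $\tau$ has at most $2\sg+2$ fixed points.
\end{itemize}
In both cases $T_0$ is connected, $T_0/\tau\cong\bP^1$, and $T_0$ has genus at most
$\sg$.

\smallskip
{\em Step 4: linking.} Let $r_t\neq r_{t'}$ lie on $T_0$. Join them by a path
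$\delta$ in $T_0$ with interior over $U$. Lift its image in $\bP^1$ to a path
$\epsilon$ in $C_0$ from $c_t$ to $c_{t'}$. Let $\gamma$ be the loop
$\delta-\tau\delta$, pushed off $r_t$ and $r_{t'}$ along small half-circles.

The image of $\gamma$ in $U$ runs along a path, once around $t'$, back, and once
around $t$. Both local monodromies are the reflection exchanging the vertices
$\delta$ and $\tau\delta$, so the total monodromy is trivial. We can thus choose
continuously a side of the quadrilateral through the moving vertex $\gamma$. Its
other vertex is fixed by both reflections, so it traces a loop that is
contractible in $T$. Its ruling traces a loop homologous to
$\epsilon-\iota\epsilon$. By Lemma~\ref{lemm:line},
\begin{equation}
\label{eqn:key}
\langle x,\delta-\tau\delta\rangle_h=\tfrac12\int_{\epsilon-\iota\epsilon}x,
\qquad x\in\rH^1(C_0,\bZ).
\end{equation}

Identify first homology modulo $2$ with the $2$-torsion of the Jacobian. Then
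$\epsilon-\iota\epsilon$ corresponds to $[c_{t'}-c_t]\ne0$, and $\delta-\tau\delta$
to $[r_{t'}-r_t]$. Comparing \eqref{eqn:key} with (3), we obtain a surjective
morphism $f:T_0\to C_0$ such that
$$
f(r_{t'})-f(r_t)\sim c_{t'}-c_t\quad\text{for all } r_t,r_{t'}\in T_0 .
$$
The hyperelliptic pencil is the only pencil of degree two on $C_0$, so this
implies $\{f(r_t),f(r_{t'})\}=\{c_t,c_{t'}\}$. There are at least three such
points, and hence $f(r_t)=c_t$ for all of them.

\smallskip
{\em Step 5: the section.} By Step 3, $f$ is an isomorphism. It induces an
isomorphism $T_0/\tau\to\bP^1$, which agrees with the natural projection at the
images of the $r_t\in T_0$. Self-maps of $\bP^1$ of degrees one and two agree in at
most three points. This excludes (B). In case (A), the two maps have degree one and
agree in three points. Thus $f$ is an isomorphism over $\bP^1$.

In particular, $T_0$ contains all the $r_t$, so it is $G$-invariant. Since $h$ is
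central, (3) shows that $f$ is $G$-equivariant. To a general point $c\in C_0$
assign the line of the ruling $c$ that passes through $f^{-1}(c)$. This is a
$G$-invariant point of $R(L)$.
\end{proof}

\subsection*{Linearization criterion}
The Amitsur group $\Am(X,G)$ is the image of the map
$\Pic(X)^G\to\rH^2(G,\bC^\times)$ that measures the failure of a line bundle to be
linearizable. It is an equivariant birational invariant of smooth projective
varieties \cite[Theorem A.1]{BCDP}.

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
By Theorem~\ref{thm:main} and Proposition~\ref{prop:section}, an invariant section
is necessary in (a) and (b). Assume that there is one. Its complement in $R$ is an
affine line over $L$, which has an invariant point, by averaging. Passing to the
Weil restriction, we see that $X$ is equivariantly birational to a two-dimensional
$K$-vector space $N$ with a semilinear $G$-action, on which $H$ acts by scalars.

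Thus $H$ is central and $G_0$ is abelian. The group $G_0$ acts on $N$ by two
characters $\chi_1,\chi_2$, which generate its character group. They are permuted
by $G$, and $Z$ is the subgroup fixing both. We have $N=N_1\oplus N_2$ with
$Z$-stable lines $N_i$. These are the eigenlines if $\chi_1\ne\chi_2$. If
$\chi_1=\chi_2$, then $\bP(N)$ descends to a conic over $K^G$, and we apply Tsen's
theorem.

Write the base as $\bP(V)$. Put $\tilde G=G\times_{\PGL(V)}\SL(V)$, a central
extension of $G$ by $\{\pm1\}$, and let $\tilde Z$ be the preimage of $Z$. We view
$G_0$ as the kernel of $\tilde G\to\SL(V)$. Call a representation {\em odd} or
{\em even} according to whether $-1$ acts by $-1$ or $1$. The $Z$-action on $\bP^1$
comes from a representation of $Z$ exactly when $\tilde Z$ has an odd character,
and likewise for $G$. We make three observations.
\begin{itemize}
\item Each $N_i$ extends to a $Z$-linearized line bundle on $\bP^1$. It has the
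form $\cO(d_i)\otimes\psi_i$, where $\psi_i$ is a character of $\tilde Z$ extending
$\chi_i$.
\item If $Z=G$, monomial birational maps on the fibers of $N_1\oplus N_2$ allow us
to transform $(\psi_1,\psi_2)$ by $\GL_2(\bZ)$.
\item If $V'$ is an odd representation of $\tilde G$ with
$V'|_{G_0}=\chi_1\oplus\chi_2$, then $X$ is equivariantly birational to
$\bP(V\oplus V')$. Indeed, the latter is birational to the bundle
$\cO(1)\otimes V'$ over $\bP(V)$; let $N'$ be its generic fiber. By Hilbert's
Theorem 90, the $K$-space $\Hom_{G_0}(N,N')$ is spanned by $G$-invariant elements,
and a general one is an isomorphism.
\end{itemize}

{\em Sufficiency in {\rm(b)}.} Suppose that $\tilde Z$ has an odd character
$\theta$. If $\psi_1$ and $\psi_2$ are both even, then some
$\theta\psi_1^a\psi_2^b$ is odd and trivial on $G_0$, and we multiply $\psi_1$ by
it. So, after renumbering, we may assume that $\psi_1$ is odd. If $Z\neq G$, let
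$V'$ be induced from $\psi_1$. If $Z=G$, replace $\psi_2$ by $\psi_1\psi_2$ if it is
even, and take $V'=\psi_1\oplus\psi_2$.

Suppose that $G_0$ is cyclic and central. By the Euclidean algorithm, we can
arrange that $\chi_1=\chi_2$. Take $V'=\psi_1\oplus\psi_1$ if $\psi_1$ is odd, and
$V'=V\otimes\psi_1$ if it is even.

\smallskip
{\em Necessity in {\rm(b)}.} Suppose that the action is projectively linearizable,
and that $\tilde Z$ has no odd character. Since $X$ is birational to a linearized
vector bundle over $\bP(V)$, the group $\Am(X,G)$ is generated by the class of
$\tilde G$, which has order two. Hence $X$ is birational to $\bP(V'')$, for an odd
four-dimensional representation $V''$ of $\tilde G$.

The $G_0$-eigenspaces in $V''$ are $\tilde Z$-stable. They have even dimension, as
otherwise a determinant would be an odd character. If there is only one, then
$G_0=1$. Otherwise there are two, with characters $\eta_1,\eta_2$, and
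$\eta_1/\eta_2$ is faithful. So $G_0$ is cyclic. If $G$ fixes $\eta_1$ and $\eta_2$,
then $G_0$ is central. If $G$ exchanges them, they agree on the central subgroup
$H$. Then $H=1$ and $|G_0|\le2$, so $G_0$ is again central.

\smallskip
{\em Part {\rm(a)}.} If the action is linearizable, then $\Am(X,G)=0$. So
$\pi^*\cO(1)$ is linearizable, and $\tilde G$ has an odd character. Conversely, if
$\tilde G$ has an odd character, so does $\tilde Z$. Twisting $V\oplus V'$ by an odd
character of $\tilde G$ gives a representation of $G$.
\end{proof}

\begin{remark}
\label{rem:sharp}
The theorem fails in genus one. Blow up $\bP^3$ along the base curve of a general
pencil of diagonal quadrics. The linear involution $\mathrm{diag}(-1,-1,1,1)$ acts
trivially on the pencil. Its fixed locus consists of two irreducible bisections,
so there is no invariant section.
\end{remark}

\begin{remark}
If $G$ acts faithfully on $C_0$, an invariant section always exists, by Tsen's
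theorem. This applies to the involution $t_0\mapsto-t_0$ of
$\{t_0^2f+t_1^2g=0\}\subset\bP^1\times\bP^3$, which is listed as nonlinearizable in
\cite[Example 6.10]{CTT}. It is in fact linearizable: the curves $\bP^1\times\{x\}$
with $f(x)=g(x)=0$ are invariant sections.
\end{remark}

\subsection*{Conic bundles}
Let $X$ be a smooth double cover of $\bP^1\times\bP^2$ branched in bidegree $(2,2)$.
This is a conic bundle over $\bP^2$ with quartic discriminant. Its other extremal
contraction, to $\bP^1$, is equivariant for every $G$. It is a quadric surface
bundle whose discriminant has degree six, and is reduced because $X$ is smooth.
Thus $\sg=2$, and Theorem~\ref{thm:quad} decides linearizability and projective
linearizability for all finite groups acting on $X$. The quartic need not be
smooth.

\subsection*{Examples of actions}
In both examples $G$ is abelian, so $X$ is in divisorial form and the class of
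\cite[Section 3]{KTT} can be read off from $X$. Its only terms come from one curve
fixed by an involution $h$, and from $\IJ(X)=\JJ(C_0)$. They cancel by relation
(B1) of \cite{KTT} as soon as the fixed curve is $G$-isomorphic to $C_0$.

\begin{example}
\label{exam:inv}
For $\sg\ge2$, let $h=\mathrm{diag}(-1,-1,1,1)$ act on
$$
\{x^2-ty^2=z^2-(t^{2\sg+1}+1)w^2\}\subset\bA^1\times\bP^3 .
$$
Extend this over $t=\infty$, using the coordinates $s=1/t$, $y'=ty$, and
$w'=t^{\sg+1}w$:
$$
x^2-z^2=s\big(y'^2-(1+s^{2\sg+1})w'^2\big).
$$
The total space has two nodes, exchanged by $h$. Let $X$ be their blowup. The
fixed locus consists of the irreducible bisections $x^2=ty^2$ and
$z^2=(t^{2\sg+1}+1)w^2$. So there is no invariant section, and the action is not
projectively linearizable.

The fiber at infinity has four components, exchanged in pairs. Together with the
hyperplane class, they form a basis of $\Pic(X)$. The other degenerate fibers are
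$2\sg+2$ cones, so the Euler characteristic of $X$ is $12-2\sg$. Hence
$\IJ(X)=\JJ(C_0)$, with trivial action. The dual basis of $\rH_2(X,\bZ)$ consists
of the class of an $h$-invariant line and two free orbits. Thus
$$
\bCH^2_X\cong\JJ(C_0)\times\rH_2(X,\bZ)
$$
equivariantly, and the obstruction of \cite{CTT} vanishes. The curve $C_0$ is
branched along $t(t^{2\sg+1}+1)=0$, so $t\mapsto1/t$ identifies it with the
irrational fixed curve. The invariants of \cite{KTT} vanish as well.
\end{example}

\begin{example}
\label{exam:klein}
For even $\sg\ge2$, let $X$ be the smooth quadric surface bundle
$$
x^2+y^2+z^2=(t^{2\sg+2}+1)w^2,
$$
extended over $t=\infty$ using $w'=t^{\sg+1}w$. Let $G\cong(\bZ/2)^2$ be generated by
$$
h:(x,y)\mapsto(-x,-y),\qquad \sigma:(x,t)\mapsto(-x,-t).
$$
The fixed locus of $h$ consists of the curve $T_0:z^2=t^{2\sg+2}+1$ and the two
sections $z=w=0$, $y=\pm ix$. These sections are exchanged by $\sigma$. By
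Theorem~\ref{thm:quad}, the action is not projectively linearizable. Each proper
subgroup has an invariant section, so it is linearizable.

The group $\rH_2(X,\bZ)$ has a basis consisting of a line in the fiber at infinity
and a constant section in $\{w=0\}$. Both are $G$-invariant up to rational
equivalence, since $G$ preserves the rulings at infinity, and the constant sections
are parametrized by a conic. Hence $\bCH^2_X\cong\JJ(C_0)\times\bZ^2$ equivariantly,
and the obstruction of \cite{CTT} vanishes.

The curves $T_0$ and $C_0$ have the same equation. The element $\sigma$ acts by
$(z,t)\mapsto(z,-t)$ on $T_0$, and by $(z,t)\mapsto(-z,-t)$ on $C_0$. The map
$(z,t)\mapsto(z/t^{\sg+1},1/t)$ is an equivariant isomorphism, so the invariants of
\cite{KTT} vanish. However, this isomorphism does not induce the linking pairing.
Only the two isomorphisms over $\bP^1$ can do so, and they are not equivariant.
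\end{example}

\end{document}
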